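\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\e{{\mathbf{\,e}}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}

\title[Carleson's problem for data in $L^p$]{The critical regularity in Carleson's problem for Schr\"odinger data in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $1 \le p \le 2$ the free Schr\"odinger evolution on $\R^n$ converges almost everywhere to its initial datum, for all data in the Bessel potential space $L^p_s$, if and only if
$s \ge \frac n2-\frac{n^2}{n+1}(1-\frac1p)$.
This settles the range left open by Y.~Pan, W.~Sun and J.~Tan (2026), and extends the necessary condition of J.~Bourgain (2016) from $p=2$ to all smaller $p$. For $p>2$ we locate the critical regularity to within $1/(4n+6)$. The main ingredient is a sparse datum whose evolution attains the order of the dispersive bound at a positive proportion of all points of the unit cube.
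\end{abstract}

\maketitle

\section{Introduction}

Few questions about the Schr\"odinger equation have been as fruitful as that of Carleson~\cite{Car}, who asked how smooth a function $f$ on $\R^n$ must be in order that
\begin{equation}\label{conv}
 \lim_{t \to 0^+} e^{it\Delta}f(x)=f(x) \qquad \text{for almost all } x \in \R^n.
\end{equation}
We consider data in the \emph{Bessel potential spaces}
$$
 L^p_s=(1-\Delta)^{-s/2}L^p(\R^n).
$$
Since $e^{it\Delta}f$ is at first only a tempered distribution, we read~\eqref{conv} as saying that for $0<t<1$ these distributions have locally integrable representatives with the stated limit. We call $f$ \emph{divergent} if $e^{it\Delta}f(x)$ is continuous on $\R^n \times (0,\infty)$ and
$$
 \limsup_{t \to 0^+}|e^{it\Delta}f(x)|=\infty
$$
on a set of positive measure. The same is then true along rational $t$, so that~\eqref{conv} fails for every choice of representatives.

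When $p=2$, the critical exponent is known to be $s_2=n/(2n+2)$. For $n=1$, Carleson proved~\eqref{conv} when $s \ge 1/4$, and Dahlberg and Kenig~\cite{DK} showed this to be optimal. For $n \ge 2$, the necessity of $s \ge s_2$ is due to Bourgain~\cite{Bou}. In the other direction, for every unit ball $U$ and every $\eps>0$ one has
\begin{equation}\label{DZ}
 \Bigl\| \sup_{0<t \le 1}|e^{it\Delta}f| \Bigr\|_{L^2(U)} \ll \|f\|_{L^2_{s_2+\eps}},
\end{equation}
and hence~\eqref{conv} for $s>s_2$. This was proved by Du, Guth and Li~\cite{DGL} for $n=2$ and by Du and Zhang~\cite{DuZh} for $n \ge 3$ (see~\cite{KR} for $n=1$). Two recent preprints~\cite{OA1,OA2} establish~\eqref{conv} for all $f \in L^2_{s_2}$ when $n=2$ and $n \ge 3$, respectively.

Less is known when $p \ne 2$. Following work of Rogers and Seeger~\cite{RS} on maximal estimates for large $p$, the problem has recently been taken up by Pan, Sun and Tan~\cite{PST}. For $1 \le p \le 2$ put
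$$
 s_p=\frac n2-\frac{n^2}{n+1}\left(1-\frac1p\right).
$$
By interpolation with~\eqref{DZ} they show that the maximal function maps $L^p_s$ to $L^p(U)$, so that~\eqref{conv} holds, whenever $s>s_p$, and also for $s=s_p$ if $p=1$ or $n=1$. In the last two cases they prove that $s_p$ cannot be lowered. For $n \ge 2$ and $1<p<2$, however, their examples exclude only the range $s<n(1/p-1/2)$.

The gap is not closed by measuring Bourgain's example in $L^p$. At frequency $T$ his datum is concentrated on a set of measure about $T^{-(n^2+1)/(2n+2)}$, whereas the exponent $s_p$ calls for a set of measure $T^{-n^2/(n+1)}$. Our aim is to construct data that are this sparse, and thereby to solve the problem for all $p \le 2$.

\begin{theorem}\label{thm:main}
Let $n \ge 1$ and $1 \le p \le 2$. Then~\eqref{conv} holds for all $f \in L^p_s$ if and only if $s \ge s_p$. When $s<s_p$, the space $L^p_s$ contains a divergent function of compact support.
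\end{theorem}

In particular, the exponent in the maximal estimate of~\cite{PST} is optimal in every dimension. The preprints~\cite{OA1,OA2} are used only for the convergence at $s=s_p$ when $n \ge 2$ and $p>1$.

The same construction has consequences for larger $p$.

\begin{theorem}\label{thm:large}
Let $n \ge 1$ and $2<p \le \infty$, and set
$$
 \gamma=\frac12-\frac1p \qquad \text{and} \qquad \kappa=\min\left\{\frac\gamma2,\ \frac{s_2}{2n+1}\right\}.
$$
If $s>s_2+n\gamma$, then~\eqref{conv} holds for all $f \in L^p_s$. If $s<s_2+n\gamma-\kappa$, then $L^p_s$ contains a divergent function, and if $s<s_2-\kappa$ it contains one of compact support.
\end{theorem}

It is shown in~\cite{PST} that for $2 \le p<\infty$ a maximal estimate from $L^p_s$ to $L^{p,\infty}(U)$ requires $s \ge 2n\gamma$. Thus for $p>2+2/n$ convergence takes strictly less regularity than this maximal estimate does. The case $p=\infty$ provides divergent functions of compact support that are H\"older continuous of any order below $n^2/((n+1)(2n+1))$.

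In contrast to Theorem~\ref{thm:main}, Theorem~\ref{thm:large} does not determine the critical exponent. It leaves an interval of length $\kappa<1/(4n+6)$, which we have not been able to remove.

Like Bourgain's example, ours is the product of a Dahlberg--Kenig wave packet in one variable and an arithmetic structure in the others. We place a very coarse lattice in physical space, and select the time in two steps. First we keep only those times at which the quadratic part of the phase is an integer at every lattice point. Then a second moment argument finds among them one at which the linear part is close to an integer as well. The use of equidistribution in place of Gauss sums to reach $s_2$ goes back to Luc\`a and Rogers~\cite{LR}, and Harris~\cite{Har} gives a variant based on projection theory. The exchange of physical and frequency space by the pseudoconformal transformation was used by Demeter and Guo~\cite{DG} to reach the exponent $n/(2n+4)$ for $p=2$. Our datum may be viewed as a pseudoconformal counterpart of that in~\cite{LR}.

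\textbf{Notation.} We write $\e(z)=\exp(2\pi i z)$ and $\check g(\eta)=\int g(v)\e(v \cdot \eta) \d v$. For real $z$, the symbol $\|z\|$ without a subscript is the distance from $z$ to $\Z$, and $|E|$ is the Lebesgue measure of a set $E$. The letter $M$ denotes a large integer. Constants implied by `$\ll$', `$\gg$' and `$O(\cdot)$' may depend on $n$, $p$, $s$, $\eps$, on fixed cutoff functions and on orders of differentiation, but not on $M$. If $F \in L^1$ and $t=1/(8\pi\sigma)>0$, then the explicit form of the Schr\"odinger kernel gives
\begin{equation}\label{kernel}
 |e^{it\Delta}F(x)|=(2\sigma)^{n/2}\left|\int_{\R^n}F(y)\e\left(\sigma|y|^2-2\sigma x \cdot y\right) \d y\right|.
\end{equation}

\section{Gathering the tools}

\subsection{Approximations with denominators in a short window}

Only a short range of times will be available at each point. The next lemma shows that such a range is enough for simultaneous approximation on a large set.

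\begin{lemma}\label{L1}
Let $d,J \ge 1$ be integers, and let $0<\delta \le 1/10$ satisfy $J\delta^d \le 1$. Suppose that $1 \le \nu_1<\dots<\nu_J$ are real numbers with $1 \le \nu_k-\nu_j \le \delta\nu_1$ whenever $j<k$. Then the set of $x \in [0,1]^d$ for which
$$
 \max_{1 \le i \le d}\|\nu_jx_i\| \le \delta \qquad \text{for some } j
$$
has measure at least $34^{-d}J\delta^d$.
\end{lemma}

\begin{proof}
Put $A_j=\{x \in [0,1]: \|\nu_jx\| \le \delta\}$. The condition $\|\nu_jx\| \le \delta$ selects a set of measure $2\delta/\nu_j$ from each interval of length $1/\nu_j$, whence $\delta \le |A_j| \le 4\delta$.

Let $j<k$ and $h=\nu_k-\nu_j$. Every $x \in A_j \cap A_k$ satisfies $\|hx\| \le 2\delta$, and so lies in one of at most $3h$ intervals of length $4\delta/h$. Since $h \le \delta\nu_j$, each of these is covered by at most $5\delta\nu_j/h$ intervals of length $1/\nu_j$. It follows that $|A_j \cap A_k| \le 30\delta^2$. Applying Cauchy's inequality to the sum of the indicator functions of the Cartesian powers $A_j^d$, we obtain
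$$
 \Bigl|\bigcup_{j}A_j^d\Bigr| \ge \frac{(J\delta^d)^2}{4^dJ\delta^d+30^d(J\delta^d)^2} \ge 34^{-d}J\delta^d,
$$
as claimed.
\end{proof}

\subsection{A lower bound on a quadratic exponential integral}

Set $c_0=1/200$, and let $\chi \ge 0$ be a Schwartz function on $\R$ with
\begin{equation}\label{chi}
 \int \chi(w) \d w=1 \qquad \text{and} \qquad \int (|w|+w^2)\chi(w) \d w \le c_0.
\end{equation}
The second condition can always be achieved by a dilation. We are therefore free to require either that $\chi$ has compact support or, starting from $|\check\psi|^2$ with $\psi \in C_c^\infty(\R)$, that $\check\chi$ has compact support. Put
$$
 T=M^{2n+2} \qquad \text{and} \qquad V=T^{-1/2}(M/T)^{n-1}=T^{-n^2/(n+1)},
$$
and define
\begin{equation}\label{def-g}
 g(v)=\e(2Tv_1)\chi(T^{1/2}v_1)\prod_{j=2}^n\ \sum_{m=1}^M\e\left(-\frac{m^2}{M}\right)\chi\left(T\left(v_j-\frac mM\right)\right).
\end{equation}
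We are interested in the integral
$$
 I(x;\rho,\beta)=\int_{\R^n}g(v)\e\left((\rho+\beta)|v|^2-2\rho\, x \cdot v\right) \d v.
$$
(The parameter $\beta$ and the coefficients $\e(-m^2/M)$ matter only for Theorem~\ref{thm:large}.) Trivially,
\begin{equation}\label{triv}
 |I(x;\rho,\beta)| \le \|g\|_1 \le V.
\end{equation}
For many $x$ one can choose $\rho$ so that this bound is attained up to a constant.

\begin{lemma}\label{L2}
Let $0 \le \beta \le T$. The set $E(\beta)$ of those $x \in [0,1]^n$ for which
$$
 \max_{T \le \rho \le 3T}|I(x;\rho,\beta)| \ge 2^{-n}V
$$
has measure $\gg 1$, uniformly in $\beta$.
\end{lemma}

\begin{proof}
Fix $x_1 \in [1/2,1]$. Since $T^{1/2}=M^{n+1}$, there are exactly $J=M^{n-1}$ real numbers $\rho$ with
\begin{equation}\label{window}
 T/x_1 \le \rho<T/x_1+T^{1/2} \qquad \text{and} \qquad \rho+\beta \in M+M^2\Z.
\end{equation}
All of them satisfy $T \le \rho \le 3T$ and $\rho+\beta \le 4T$. For such $\rho$ we factor $I=I_1 \cdots I_n$ according to the coordinates of $v$.

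The substitution $v_1=T^{-1/2}w$ gives
$$
 T^{1/2}I_1=\int\chi(w)\e\left(\frac{2(T-\rho x_1)}{T^{1/2}}w+\frac{\rho+\beta}{T}w^2\right) \d w.
$$
By the first condition in~\eqref{window}, the phase is at most $2|w|+4w^2$ in absolute value. As $|\e(z)-1| \le 2\pi\|z\|$, we infer from~\eqref{chi} that $|T^{1/2}I_1-1| \le 8\pi c_0<1/2$. If $n=1$, this finishes the proof.

Now let $j \ge 2$. In the $m$th term of $I_j$ we substitute $v_j=m/M+w/T$. The phase becomes
$$
 \frac{\rho+\beta-M}{M^2}\,m^2-\frac{2\rho x_j}{M}\,m
 +\left(\frac{2(\rho+\beta)m}{MT}-\frac{2\rho x_j}{T}\right)w+\frac{\rho+\beta}{T^2}\,w^2.
$$
The first term is an integer, by the second condition in~\eqref{window}, and the last two together are at most $14(|w|+w^2)$ in absolute value. Suppose that
\begin{equation}\label{dio}
 \|2\rho x_j/M\| \le c_0/M \qquad (2 \le j \le n).
\end{equation}
Then the second term lies within $c_0$ of an integer, and hence
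$$
 |(T/M)I_j-1| \le 30\pi c_0<1/2.
$$
Thus~\eqref{window} and~\eqref{dio} together imply $|I| \ge 2^{-n}V$.

Finally, we apply Lemma~\ref{L1} with $d=n-1$ and $\delta=c_0/M$ to the $J$ numbers $\nu=2\rho/M$. Their differences lie between $2M$ and $2M^n$, while $\delta\nu \ge 2c_0M^{2n}$, so the hypotheses are met for large $M$. Since $J\delta^d=c_0^{n-1}$, the set of $(x_2,\dots,x_n) \in [0,1]^{n-1}$ satisfying~\eqref{dio} for some $\rho$ as in~\eqref{window} has measure at least $(c_0/34)^{n-1}$. The set $E(\beta)$ is closed, and the lemma follows on integrating over $x_1$.
\end{proof}

\subsection{From large values to divergence}

A standard gliding hump argument turns a family of examples into a single function.

\begin{lemma}\label{L3}
Let $1 \le p \le \infty$ and $s,c>0$. Suppose that the functions $F_M \in C_c^\infty(\R^n)$ have the following properties as $M \to \infty$:
\begin{enumerate}
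 \item[(i)] $\|F_M\|_{L^p_s} \to 0$;
 \item[(ii)] $\sup_{t \ge \tau}\|e^{it\Delta}F_M\|_\infty \to 0$ for every fixed $\tau>0$;
 \item[(iii)] $\sup_{t>0}|e^{it\Delta}F_M|>1$ on a subset of $[0,1]^n$ of measure at least $c$.
\end{enumerate}
Then $L^p_s$ contains a divergent function. It has compact support if all $F_M$ are supported in one ball.
\end{lemma}

\begin{proof}
Starting from $\tau_0=1$, we choose numbers $a_j$, $\tau_j$ and functions $G_j=F_{M_j}$ inductively. Put $a_j=j+\sum_{k<j}a_k\|\check G_k\|_1$, and take $M_j$ so large that
$$
 a_j\|G_j\|_{L^p_s} \le 2^{-j} \qquad \text{and} \qquad a_j\sup_{t \ge \tau_{j-1}}\|e^{it\Delta}G_j\|_\infty \le 2^{-j}.
$$
Then take $0<\tau_j \le \tau_{j-1}/2$ so small that the set $X_j$ of $x \in [0,1]^n$ with $\sup_{t \ge \tau_j}|e^{it\Delta}G_j(x)|>1$ has measure at least $c/2$.

The series $f=\sum_ja_jG_j$ converges in $L^p_s$, and $\sum_ja_je^{it\Delta}G_j$ converges uniformly on $\R^n \times [\tau,\infty)$ for each $\tau>0$. Hence $e^{it\Delta}f$ is continuous for $t>0$. If $x \in X_j$, there is $t \ge \tau_j$ with $|e^{it\Delta}G_j(x)|>1$, and our choice of $M_j$ forces $t<\tau_{j-1}$. At this time
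$$
 |e^{it\Delta}f(x)| \ge a_j-\sum_{k<j}a_k\|\check G_k\|_1-\sum_{k>j}2^{-k} \ge j-1.
$$
The points lying in infinitely many $X_j$ form a set of measure at least $c/2$, so $f$ is divergent.
\end{proof}

\subsection{Bounds for dyadic pieces}

Let $P_\lambda$, for $\lambda=1,2,4,\dots$, be the usual smooth Littlewood--Paley projections, where $P_1$ collects the low frequencies. Put $Q_\lambda=P_{\lambda/2}+P_\lambda+P_{2\lambda}$ with $P_{1/2}=0$, so that $Q_\lambda P_\lambda=P_\lambda$. For all $1 \le p \le \infty$ one has
\begin{equation}\label{LP}
 \sup_\lambda\lambda^s\|P_\lambda F\|_p \ll \|F\|_{L^p_s} \ll \sum_\lambda\lambda^s\|P_\lambda F\|_p.
\end{equation}
Suppose that $\|\partial^\alpha F\|_p \ll A\Lambda^{|\alpha|}$ for $|\alpha| \le 2n$, where $\Lambda \ge 1$. Then $\|P_\lambda F\|_p \ll A\min\{1,(\Lambda/\lambda)^{2n}\}$, and therefore
\begin{equation}\label{norm}
 \|F\|_{L^p_s} \ll A\Lambda^s \qquad (0<s<2n).
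\end{equation}

\begin{lemma}\label{L4}
Let $U$ be a unit ball, and write $S_\lambda h=\sup_{0 \le t \le 1}|e^{it\Delta}Q_\lambda h|$. Then
$$
 \|S_\lambda h\|_{L^1(U)} \ll \lambda^{n/2}\|h\|_1,
$$
and for $2<p \le \infty$ and $\eps>0$ one has
$$
 \|S_\lambda h\|_{L^1(U)} \ll \lambda^{s_2+n(1/2-1/p)+\eps}\|h\|_p.
$$
\end{lemma}

\begin{proof}
Let $K_\lambda(x,t)$ be the kernel of $e^{it\Delta}Q_\lambda$. The kernel of $Q_\lambda$ is bounded in $L^1$, so~\eqref{kernel} gives $K_\lambda(x,t) \ll t^{-n/2}$. For a suitable constant $C \ge 1$, integration by parts shows that
\begin{equation}\label{tail}
 K_\lambda(x,t) \ll \lambda^n(1+\lambda|x|)^{-n-1} \qquad (|x| \ge C\lambda t).
\end{equation}
Together these give $K_\lambda(x,t) \ll \lambda^{n/2}|x|^{-n/2}$ for all $t \ge 0$. The first bound follows, since $\int_U|x-y|^{-n/2} \d x \ll 1$ uniformly in $y$.

For the second bound, split $h$ into its restrictions to the ball of radius $2C\lambda$ concentric with $U$ and to the complement of that ball. The former has $L^2$ norm $O(\lambda^{n(1/2-1/p)}\|h\|_p)$, and we apply~\eqref{DZ}. By~\eqref{tail} and H\"older's inequality, the latter contributes $O(\|h\|_p)$ at each point of $U$.
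\end{proof}

We use Lemma~\ref{L4} through the following remark. Suppose that $f=\sum_\lambda Q_\lambda h_\lambda$ in the sense of tempered distributions, with $h_\lambda$ in some Lebesgue space, and that
\begin{equation}\label{summable}
 \sum_\lambda\|S_\lambda h_\lambda\|_{L^1(U)}<\infty \qquad \text{for every unit ball } U.
\end{equation}
Then~\eqref{conv} holds for $f$. Indeed, the series $\sum_\lambda e^{it\Delta}Q_\lambda h_\lambda(x)$ has continuous terms, converges locally in $L^1$ for each $t \in [0,1]$, and converges uniformly in $t \in [0,1]$ for almost all $x$.

\section{Proofs of the main results}

The spaces $L^p_s$ decrease as $s$ grows, and all the exponents in our theorems lie in $(0,2n)$. We may thus assume throughout that $0<s<2n$.

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $s<s_p$. We take $\chi$ of compact support in~\eqref{def-g}, and put
$$
 F_M=2^nT^{-n/2}V^{-1}g.
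$$
For large $M$ the bumps in~\eqref{def-g} are disjoint. Hence $g$ is supported in a subset of $[-1,2]^n$ of measure $O(V)$, and $\partial^\alpha g \ll T^{|\alpha|}$. By~\eqref{norm},
$$
 \|F_M\|_{L^p_s} \ll T^{s-n/2}V^{1/p-1}=T^{s-s_p} \to 0.
$$
Moreover, for $t=1/(8\pi\sigma)$ the formula~\eqref{kernel} reads
$$
 |e^{it\Delta}F_M(x)|=2^n(2\sigma/T)^{n/2}V^{-1}|I(x;\sigma,0)|.
$$
In view of~\eqref{triv}, this tends to zero uniformly in $x$ and in $t \ge \tau$. On the other hand, for $x \in E(0)$ it is at least $2^{n/2}$ for some $\sigma \in [T,3T]$. Lemmas~\ref{L2} and~\ref{L3} now provide a divergent function of compact support.

Suppose next that $s=s_p+\eps$ with $\eps \ge 0$. The cases $p=1$ and $p=2$ are among the results quoted in the introduction, so let $1<p<2$ and $f \in L^p_s$. We split $f$ by a truncation familiar from interpolation theory. The function
$$
 G=\sup_\lambda\lambda^s|P_\lambda f|
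$$
is bounded by a constant multiple of the Hardy--Littlewood maximal function of $(1-\Delta)^{s/2}f$, and so lies in $L^p$. With $b=n^2/((n+1)p)$ we have
$$
 n/2-s_p=b(p-1) \qquad \text{and} \qquad 2(s_p-s_2)=b(2-p).
$$
Write $P_\lambda f=h_\lambda+k_\lambda$, where $h_\lambda$ is the restriction of $P_\lambda f$ to the set on which $G>\lambda^b$. Summing geometric series, we find that
$$
 \sum_\lambda\lambda^{n/2}\|h_\lambda\|_1 \le \int G\sum_{\lambda^b<G}\lambda^{b(p-1)} \d x \ll \|G\|_p^p
$$
and
$$
 \sum_\lambda\lambda^{2(s_2+\eps)}\|k_\lambda\|_2^2 \le \int G^2\sum_{\lambda^b \ge G}\lambda^{-b(2-p)} \d x \ll \|G\|_p^p.
$$
Now $f=\sum_\lambda Q_\lambda h_\lambda+\sum_\lambda Q_\lambda k_\lambda$. By Lemma~\ref{L4}, the first sum satisfies~\eqref{summable}, and hence~\eqref{conv}. By almost orthogonality, the second sum lies in $L^2_{s_2+\eps}$. It therefore satisfies~\eqref{conv} as well, by~\eqref{DZ} if $\eps>0$ and by~\cite{Car,OA1,OA2} if $\eps=0$. This proves Theorem~\ref{thm:main}.

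\subsection{Proof of Theorem~\ref{thm:large}}

If $s>s_2+n\gamma$ and $f \in L^p_s$, then~\eqref{LP} and Lemma~\ref{L4} give~\eqref{summable} with $h_\lambda=P_\lambda f$, and the first assertion follows.

For $p>2$ a counterexample should be spread out rather than sparse. We therefore use data that occupy separate slabs at time zero, and focus later into small copies of $g$. Take $\chi$ such that $\check\chi$ has compact support, and fix a small $\eps>0$. Let $N$ be a positive integer and $D$ a real number with
$$
 N^n \le T^{1/2} \qquad \text{and} \qquad 1 \le D \le \Lambda^{1-\eps}, \qquad \text{where } \Lambda=NT.
$$
Divide $[0,1]^n$ into the cubes $z_k+[0,1/N]^n$ with $0 \le k<N^n$, and let $z_{k,1}$ be the first coordinate of $z_k$. Put
$$
 \sigma_k=\frac{\Lambda}{D(1+kT^{-1/2})+z_{k,1}} \qquad \text{and} \qquad \beta_k=\frac{\sigma_k}{N^2},
$$
so that $\Lambda/(3D) \le \sigma_k \le \Lambda/D$ and $\beta_k \le T/(DN) \le T$. We define
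$$
 w_k(y)=\e\left(-\sigma_k|y-z_k|^2\right)\check g\left(2\sigma_k(y-z_k)/N\right) \qquad \text{and} \qquad W=\sum_k\pm w_k,
$$
with signs to be chosen below.

We first estimate the norm of $W$. From~\eqref{def-g} we have
$$
 \check g(\eta)=T^{1/2-n}\check\chi\left(\frac{\eta_1+2T}{T^{1/2}}\right)\prod_{j=2}^n\check\chi\left(\frac{\eta_j}{T}\right)\sum_{m=1}^M\e\left(\frac{m\eta_j-m^2}{M}\right).
$$
By van der Corput's second derivative test~\cite[Theorem~2.2]{GK}, the sum over $m$ is $O(M^{1/2})$ uniformly in $\eta_j$. By Bernstein's inequality, the same holds for its derivatives in $\eta_j$. Thus $\check g$ and its derivatives are $O(A)$, where $A=VM^{-(n-1)/2}$. Furthermore, on the support of $w_k$ one has
$$
 y_1=-D(1+kT^{-1/2})+O(DT^{-1/2}) \qquad \text{and} \qquad y_2,\dots,y_n \ll D.
$$
These slabs have bounded overlap, and each has measure $O(D^nT^{-1/2})$. Since $\sigma_k|y-z_k| \ll \Lambda$ on the $k$th slab, we obtain $\partial^\alpha W \ll A\Lambda^{|\alpha|}$. Hence~\eqref{norm} yields
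\begin{equation}\label{W-norm}
 \|W\|_{L^p_s} \ll A\Lambda^s\left((DN)^nT^{-1/2}\right)^{1/p}.
\end{equation}

We next compute the evolution. Let $t=1/(8\pi\sigma)$ with $0<\sigma<\sigma_k$, and put $a=\sigma_k-\sigma$. Up to a factor of modulus one, the Fourier transform of $\e(-a|y|^2)$ is $(2a)^{-n/2}\e(|\xi|^2/(4a))$. It thus follows from~\eqref{kernel} that
$$
 |e^{it\Delta}w_k(x)|=\left(\frac\sigma a\right)^{n/2}\left|\int g(v)\e\left(\frac{|\sigma_kv/N-\sigma(x-z_k)|^2}{a}\right) \d v\right|.
$$
Set $\rho=\beta_k\sigma/a$, and note that $\rho+\beta_k=\sigma_k^2/(N^2a)$. On expanding the square we arrive at
\begin{equation}\label{evol}
 |e^{it\Delta}w_k(x)|=(\rho/\beta_k)^{n/2}\,|I(N(x-z_k);\rho,\beta_k)|.
\end{equation}

Write $B=(DN)^{n/2}V$. As $\sigma$ runs over $(0,\sigma_k)$, the parameter $\rho$ takes all positive values. For each $x \in z_k+N^{-1}E(\beta_k)$ there is therefore a time $t$ with $|e^{it\Delta}w_k(x)| \ge 2^{-n}B$. Whatever the other signs may be, one of the two signs of $w_k$ then gives $|e^{it\Delta}W(x)| \ge 2^{-n}B$. By Lemma~\ref{L2}, the union of the sets $z_k+N^{-1}E(\beta_k)$ has measure $\gg 1$. Averaging over all choices of signs, we find one for which
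$$
 F_M=2^{n+1}B^{-1}W
$$
satisfies condition~(iii) of Lemma~\ref{L3}.

If $t \ge \tau$ and $M$ is large in terms of $\tau$, then $\sigma \le \sigma_k/2$, because $\sigma_k \ge \Lambda^\eps/3$. In this case $\rho/\beta_k=\sigma/a \ll D/(\tau\Lambda)$, so that~\eqref{triv} and~\eqref{evol} give
$$
 e^{it\Delta}F_M(x) \ll B^{-1}N^n\left(\frac{D}{\tau\Lambda}\right)^{n/2}V=(\tau T)^{-n/2}.
$$
This is condition~(ii).

It remains to check condition~(i). Since $M^{(n-1)/2}=T^{s_2-1/4}$, the bound~\eqref{W-norm} becomes
$$
 \|F_M\|_{L^p_s} \ll \Lambda^s(DN)^{-n\gamma}T^{\gamma/2-s_2}.
$$
For $N=1$ the right hand side equals $\Lambda^{s-s_2+\gamma/2}D^{-n\gamma}$. For $N=\lfloor T^{1/(2n)}\rfloor$ we have $T \gg \Lambda^{2n/(2n+1)}$, and it is $O(\Lambda^{s-s_2+s_2/(2n+1)}D^{-n\gamma})$. The better of these two choices gives
$$
 \|F_M\|_{L^p_s} \ll \Lambda^{s-s_2+\kappa}D^{-n\gamma}.
$$
If $s<s_2+n\gamma-\kappa$, this tends to zero for $D=\Lambda^{1-\eps}$ with $\eps$ small enough. If $s<s_2-\kappa$, it tends to zero already for $D=1$, and then all $F_M$ are supported in one ball. In both cases Lemma~\ref{L3} completes the proof.

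\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. \textbf{130} (2016), 393--396.

\bibitem{Car} L.~Carleson, \emph{Some analytic problems related to statistical mechanics}, Euclidean harmonic analysis, Lecture Notes in Math. 779, Springer, Berlin, 1980, 5--45.

\bibitem{DK} B.~E.~J.~Dahlberg and C.~E.~Kenig, \emph{A note on the almost everywhere behavior of solutions to the Schr\"odinger equation}, Harmonic analysis, Lecture Notes in Math. 908, Springer, Berlin, 1982, 205--209.

\bibitem{DG} C.~Demeter and S.~Guo, \emph{Schr\"odinger maximal function estimates via the pseudoconformal transformation}, preprint, 2016, arXiv:1608.07640.

\bibitem{DGL} X.~Du, L.~Guth and X.~Li, \emph{A sharp Schr\"odinger maximal estimate in $\R^2$}, Ann. of Math. (2) \textbf{186} (2017), 607--640.

\bibitem{DuZh} X.~Du and R.~Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. (2) \textbf{189} (2019), 837--861.

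\bibitem{GK} S.~W.~Graham and G.~Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, Cambridge, 1991.

\bibitem{Har} T.~L.~J.~Harris, \emph{Maximal inequalities and the decay of Fourier transforms of measures}, preprint, 2026, arXiv:2603.21474.

\bibitem{KR} C.~E.~Kenig and A.~Ruiz, \emph{A strong type $(2,2)$ estimate for a maximal operator associated to the Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{280} (1983), 239--246.

\bibitem{LR} R.~Luc\`a and K.~M.~Rogers, \emph{A note on pointwise convergence for the Schr\"odinger equation}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 209--218.

\bibitem{OA1} OpenAI, \emph{Endpoint convergence for the planar Schr\"odinger equation}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OA2} OpenAI, \emph{Endpoint pointwise convergence for the Schr\"odinger equation in higher dimensions}, preprint, September 2026, \texttt{github.com/openai/math}.

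\bibitem{PST} Y.~Pan, W.~Sun and J.~Tan, \emph{Pointwise convergence of Schr\"odinger operators in Bessel potential spaces}, preprint, 2026, arXiv:2605.25833.

\bibitem{RS} K.~M.~Rogers and A.~Seeger, \emph{Endpoint maximal and smoothing estimates for Schr\"odinger equations}, J. Reine Angew. Math. \textbf{640} (2010), 47--66.

\end{thebibliography}

\end{document}
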